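# Two-variable logic over infinite data trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-variable first-order logic with data equality tests, written $\mathrm{FO}^2(\sim,<,+1)$, over infinite trees. This logic is known to be decidable over both finite and infinite data words. We prove that its satisfiability problem over infinite data trees is undecidable, even without sibling predicates. More precisely, the problem is $\Sigma^0_1$-complete, since every satisfiable sentence has a finite certificate. When the tree is prescribed as the computation tree of a finite transition system, we obtain a dichotomy: the problem is decidable if the system is flat, and $\Sigma^0_1$-complete for every other system. The lower bounds follow from a result of independent interest. It is undecidable whether a branching vector addition system with five counters has, for some initial valuation, a run all of whose branches are infinite. By contrast, reachability for these systems is decidable.

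## 1 Introduction

*Logics for data words and data trees.* In a data word or a data tree, each position carries a letter from a finite alphabet and a datum from an infinite set, such as a process identifier or a counter value. Logics that compare data at distant positions are seldom decidable. The main exception is $\mathrm{FO}^2(\sim,<,+1)$. Bojańczyk et al. [2] proved it decidable over finite and over infinite data words, whereas LTL with a single register is already undecidable over infinite words [7].

Over finite trees, the logic is decidable without the order predicates [3]. With them, satisfiability is at least as hard as reachability for branching vector addition systems with states (BVASS) [3], and it is equivalent to reachability for an extension of that model [11]. Bizière, Leroux and Sutre [1] recently showed that BVASS reachability is decidable. Over infinite data trees, decidability is known for safety automata with one register [12]. We are not aware of an earlier result on the full two-variable logic in that setting.

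*Our motivations.* Demri, Lazić and Sangnier [8] asked how far logics with data can be used to verify operational models. They showed that the two-variable logic becomes undecidable when the data are the counter values of a nondeterministic one-counter automaton. The problem is then $\Sigma^0_1$-complete for finite runs and $\Sigma^1_1$-complete for infinite runs. Later work recovered decidability for flat fragments of LTL with registers [9, 15, 4].

All these results concern one run at a time. The behaviours of a nonterminating, nondeterministic system form an infinite tree, so the next question is whether the two-variable logic remains decidable in branching time. We consider the most favourable situation, in which the system is finite and puts no constraint on the data. The known results suggest a positive answer: on words, the infinitary problem reduces to Petri net reachability [2], and reachability stays decidable when branching is added [1]. We show that the answer is negative, and we locate the border.

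*Our contribution.* We establish the following results.

- It is $\Sigma^0_1$-complete whether a BVASS of dimension 5 has an infinite run from some initial valuation (Theorem 10). If branching copies the counters instead of dividing them, as in multidimensional energy games, the corresponding problem is in coNP [5].
- Satisfiability of $\mathrm{FO}^2(\sim,<,+1)$ over infinite data trees is $\Sigma^0_1$-complete (Theorem 15). The lower bound uses data only in one key constraint and in inclusion constraints along ancestors. It holds over every fixed tree with uncountably many branches.
- Over the computation tree of a finite transition system, satisfiability is decidable if the system is flat and $\Sigma^0_1$-complete otherwise (Theorem 16).

| Underlying tree | Satisfiability of $\mathrm{FO}^2(\sim,<,+1)$ |
|---|---|
| a single infinite branch | decidable [2] |
| computation tree of a flat system | decidable |
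| computation tree of any other finite system | $\Sigma^0_1$-complete |
| any fixed tree with uncountably many branches | $\Sigma^0_1$-hard |
| infinite, not prescribed | $\Sigma^0_1$-complete |

*Figure 1: Summary of results.*

The idea behind undecidability is as follows. A counter system can double its resources weakly, reaching the full double only if a claimed zero test is correct. It then divides the result between two branches, both of which must survive. Starting from the least amount that allows survival, every doubling has to be exact.

Several ingredients come from earlier work. The transfer loops that reward a correct zero test are used in lower bounds for Petri nets [6, 13]. Arguing about a budget that cannot decrease forever goes back to lossy counter machines [16]. The encoding of BVASS by key and inclusion constraints is from [3]. Counting data by type and closing loops with Dickson's lemma follow the treatment of words in [2]. The closure operation of Section 3.1 is due to Reinhardt [18].

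*Plan of the paper.* Section 2 introduces the problems and puts sentences in a local form. Section 3 proves decidability for flat systems. Section 4 proves the lower bounds and the matching upper bound. The undecidability proof, in Sections 4.1 and 4.2, depends only on Sections 2.1 and 2.2.

## 2 Preliminaries

### 2.1 Branching vector addition systems

We read BVASS from the root towards the leaves, as in [14]. A *BVASS* of dimension $k$ has finitely many states, finitely many *unary rules* $q\xrightarrow{u}q'$ with $u\in\mathbb Z^k$, and finitely many *split rules* $q\to q'+q''$. A *configuration* is a pair $(q,x)$ of a state and a *valuation* $x\in\mathbb N^k$. It *dominates* $(q,y)$ if $x\ge y$ componentwise. An *expansion* of $(q,x)$ is

- either the configuration $(q',x+u)$, for a rule $q\xrightarrow{u}q'$ with $x+u\ge0$,
- or a pair $(q',x'),(q'',x'')$ with $x'+x''=x$, for a rule $q\to q'+q''$.

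An *infinite run* is a tree of configurations in which the children of every node form an expansion of it. In particular, it has no leaves. A configuration is *live* if it is the root of an infinite run. The *initial credit problem* is the following.

**Input:** a BVASS and a state $q$.
**Question:** is $(q,x)$ live for some $x$?

**Lemma 1.** Let $S$ be a set of configurations, each having an expansion whose members dominate members of $S$. Then every configuration that dominates a member of $S$ is live.

*Proof.* If $(q,y)$ dominates $(q,x)\in S$, expand it like $(q,x)$ and give the surplus $y-x$ to the first child. The children again dominate members of $S$, so this can be repeated forever. □

**Proposition 2.** It is decidable whether a given configuration is live. Hence the initial credit problem is in $\Sigma^0_1$.

*Proof.* A configuration has finitely many expansions. By König's lemma, it is not live iff for some $h$ it cannot be expanded to depth $h$. This is semi-decidable.

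If it is live, cut each branch of an infinite run at the first node that dominates one of its proper ancestors. By Dickson's and König's lemmas, the result is finite. Conversely, the inner nodes of any such finite tree form a set as in Lemma 1. So being live is semi-decidable too. □

### 2.2 First-order logic over data trees

Trees are rooted, ordered and finitely branching, and may be finite or infinite. A *branch* is an infinite path from the root. The subtree of a node includes that node. A *data tree* assigns to each node $v$ a letter $\lambda(v)$ from a finite alphabet and a datum $\delta(v)$ from a countably infinite set $D$.

Formulae of $\mathrm{FO}^2(\sim,<,+1)$ use two variables, which range over nodes. The atomic formulae are letter tests, equality, data equality $x\sim y$, and the relations child, proper descendant, next sibling and later sibling. The problem $\omega$-SAT is defined as follows.

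**Input:** a finite alphabet and a sentence $\varphi$ of $\mathrm{FO}^2(\sim,<,+1)$.
**Question:** does some infinite data tree satisfy $\varphi$?

For a fixed tree $T$, the problem $\mathrm{SAT}(T)$ has the same input. It asks whether $T$ *carries a model*, that is, whether letters and data can be assigned to its nodes so that $\varphi$ holds.

A *transition system* $\mathcal K$ has finitely many states, all reachable from an initial one, and an ordered list of outgoing edges at each state. We write $T_q$ for its unfolding from $q$, and $T_{\mathcal K}$ for its unfolding from the initial state. The system is *flat* if every state has at most one outgoing edge within its own strongly connected component. Otherwise some state starts two closed walks with different first edges, and $T_{\mathcal K}$ has uncountably many branches.

The problem $\mathrm{SAT}(T_{\mathcal K})$ is existential model checking of $\mathcal K$ with unconstrained data. The states can be made visible to $\varphi$ by adding a component to the letters. Indeed, a two-variable sentence can say that the root stands for the initial state, and that the children of each node are labelled by the outgoing edges of its state, in order. This *shape sentence* has models on $T_{\mathcal K}$ only.

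### 2.3 Localization of the satisfiability problem

We turn a sentence $\varphi$ into conditions on a node and its children, together with one eventuality condition.

By Scott's normal form [10], after enlarging the alphabet we may assume that $\varphi$ is a conjunction of sentences $\forall x\forall y\,\chi$ and $\forall x\exists y\,\chi$ with $\chi$ quantifier-free. This does not change which trees carry a model. Let $\mathrm{tp}(u,v)$ be the atomic type of a pair of nodes. There is a computable collection of *good* sets of types such that $\varphi$ holds iff $\{\mathrm{tp}(u,v):v\in T\}$ is good for every $u$.

We enlarge the alphabet once more, so that the letter of $u$ includes a *guess* for
$$\mathrm{Out}(u)=\{\mathrm{tp}(u,v): v\text{ is not in the subtree of }u\}.$$
Types ignore the guesses. Let $\Sigma$ be the resulting alphabet.

*Profiles.* A node $v$ has three *regions*: its proper ancestors $A(v)$, its proper descendants $B(v)$, and the other nodes $O(v)$, which are incomparable with it. A *profile* is a triple $p=(p^A,p^B,p^O)$ of subsets of $\Sigma$. The profile $\pi_v(e)$ of a datum $e$ at $v$ lists, for each region, the letters of the nodes in that region that carry $e$. The *summary* at $v$ gives, for each $X\in\{A,B,O\}$ and $s\in\Sigma$, the number of data $e$ with $s\in\pi_v(e)^X$, counted up to 2.

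The *family* of $v$ consists of $v$ and its children $w_1,\dots,w_k$. Its *description* gives $k$, the letters and summaries of the members, the equalities between their data, and the profile of each of these data at each member.

The description determines every $\mathrm{Out}(w_i)$, as well as the types $\mathrm{tp}(v,y)$ for $y$ in the subtree of $v$. To see this, note that the nodes outside the family are partitioned into $A(v)$, $O(v),B(w_1),\dots,B(w_k)$. The position relative to $w_i$ is constant on each part other than $B(w_i)$, and the position relative to $v$ is constant on each $B(w_j)$. Moreover, the summary and the profile of $e$ tell whether a region has an $s$-node carrying $e$, and whether it has one carrying another datum.

A description is *admissible* if the guess at each $w_i$ equals the set $\mathrm{Out}(w_i)$ so computed, and the guess at $v$, together with the types computed for the subtree of $v$, forms a good set. This is decidable.

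*Fragments.* Put $[u,e]=\{\lambda(u)\}$ if $\delta(u)=e$, and $[u,e]=\emptyset$ otherwise. For every datum $e$, profiles satisfy
$$
\begin{aligned}
\pi_v(e)^B&=\textstyle\bigcup_j\big([w_j,e]\cup\pi_{w_j}(e)^B\big),\\
\pi_{w_i}(e)^A&=\pi_v(e)^A\cup[v,e],\\
\pi_{w_i}(e)^O&=\pi_v(e)^O\cup\textstyle\bigcup_{j\ne i}\big([w_j,e]\cup\pi_{w_j}(e)^B\big).
\end{aligned}
\tag{1}
$$

A *fragment* is a finite or infinite data tree with a claimed profile $\pi_v(e)$ for every node and datum. Some leaves other than the root may be designated as *ports*. Every node that is not a port must satisfy (1) and have an admissible description, computed from the claimed profiles.

A *promise* at $v$ is a pair $(e,s)$ with $s\in\pi_v(e)^B$. It is *kept* if some proper descendant of $v$ has letter $s$ and datum $e$. A fragment is *complete* if it has no port and all its promises are kept. Its root is *initial* if the guess there is empty and all profiles there have empty $A$- and $O$-components.

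**Lemma 3 (Localization).** A tree carries a model of $\varphi$ iff it carries a complete fragment with an initial root.

*Proof.* A model, with correct guesses and true profiles, is such a fragment. Conversely, in a complete fragment the claimed $B$-components contain the true ones by (1), and are contained in them because promises are kept. By induction from the initial root, (1) shows that the other components are true as well. Admissibility then shows that all guesses are correct and that every node realizes a good set of types. □

*Interfaces.* Let $n_v(p)\in\mathbb N\cup\{\omega\}$ be the number of data other than $\delta(v)$ that have profile $p$ at $v$. The *interface* of $v$ is
$$\iota(v)=\big(\lambda(v),\ \pi_v(\delta(v)),\ n_v\big).$$
It determines the summary. The *kind* of a datum at $v$ is "own" for $\delta(v)$, and is its profile for any other datum. A kind is *present* if some datum has it.

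If a port of one fragment and the root of another have the same interface, the second can be glued to the first after a bijective renaming of its data. This renaming can match any two chosen data of the same kind.

A profile $p$ is *saturated* at $v$ if the summary at $v$ equals 2 at $(X,s)$ whenever $s\in p^X$. If $p$ is not saturated, then $n_v(p)\le1$. By (1), the $A$- and $O$-entries of the summary can only increase as one goes down a fragment, and the $B$-entries can only decrease.

For a set $U$ of profiles saturated in $\iota$, we write $\iota\le_U\iota'$ if $\iota'$ is obtained from $\iota$ by possibly increasing the counts of profiles in $U$. The two interfaces then have the same summary.

The next lemma is the form of monotonicity used in both upper bounds.

**Lemma 4 (Adding data).** Let $p$ be saturated at the root of a fragment. Finitely or countably many new data, carried by no node, can be added in either of the following ways.

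1. If $p^B=\emptyset$, they get profile $p$ at every node.
2. If $p$ is also saturated at a port $w$, they get profile $p$ on the path from the root to $w$, and profile $\bar p=(p^A,\emptyset,p^O\cup p^B)$ elsewhere.

The result is a fragment with the same summaries, and each profile given to a new datum is saturated where it is given.

*Proof.* Equations (1) clearly hold for the new data. The entries required by $p^A$ and $p^O$ equal 2 at the root, hence everywhere. In case 2, the entries required by $p^B$ equal 2 at $w$, hence on the whole path to $w$. For a node $u$ off this path, (1) gives $\pi_u(e)^O\supseteq\pi_w(e)^B$ for every $e$, so $\bar p$ is saturated at $u$. Thus no summary changes, and no description changes either. □

## 3 Satisfiability over flat systems

In this section we compute the interfaces of complete fragments, one strongly connected component of $\mathcal K$ at a time. They are represented by counter automata with restricted zero tests.

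### 3.1 Automata with nested zero tests

An *automaton with nested zero tests* has finitely many states and counters $c_1,\dots,c_n$ over $\mathbb N$. It can increment a counter, decrement a positive counter, and test whether $c_1=\dots=c_j=0$, for any $j$.

**Theorem 5** (Reinhardt [18]). It is decidable whether such an automaton has a run between two given states that starts and ends with all counters zero.

Add $k$ output counters, which start at zero and can only be incremented. A set $X\subseteq\mathbb N^k$ is *generable* if it is the set of outputs of such runs of some automaton. Emptiness of generable sets is decidable by Theorem 5. Sets with an additional finite component are treated as finite families of sets.

A relation $E$ on $C\times\mathbb N^k$, with $C$ finite, is *monotone* if $(c,x)\,E\,(c',x')$ implies $(c,x+u)\,E\,(c',x'+u)$ for all $u\in\mathbb N^k$. The following closure properties are essentially those of [18].

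**Lemma 6.** Generable sets effectively include the Presburger-definable sets and are closed under union, product, projection and intersection. If $E$ is generable and monotone, then its reflexive-transitive closure is effectively generable.

*Proof.* Presburger-definable sets are semilinear, so they are generable. Unions, products and projections are immediate.

An automaton can call another as a subroutine. The counters of the callee come first in the order, its output is redirected to ordinary counters placed after them, called buffers, and a test of the callee's counters ends the call. For an intersection, fill two buffers by two calls and empty them in lockstep, copying to the output.

For the closure of $E$, keep the finite component in the state and the vector in a register $z$ placed after the buffers. Load $z$ with an arbitrary vector, which is also output. To make a step, call the automaton for $E$ to obtain $x$ and $x'$ in two buffers. Subtract the first buffer from $z$, then add the second to $z$, and test that both buffers are empty. This replaces $z\ge x$ by $z-x+x'$, which is an $E$-step by monotonicity. Every $E$-step arises in this way, with $x=z$. Finally, move $z$ to the output. □

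### 3.2 Properties of fragments along a cycle

Fix a flat system $\mathcal K$. Let $\mathrm{Real}(q)$ be the set of root interfaces of complete fragments on $T_q$.

Suppose that $q$ lies on a cycle. The *trunk* of $T_q$ is the branch that stays on this cycle. A *segment* is a fragment on $T_q$ cut at a trunk node other than the root, such that this node is the only port and all promises made off the trunk are kept. It *leads* from the interface of its root to that of its port. It is a *round* if its port corresponds to $q$ again.

**Lemma 7.** We have $\iota\in\mathrm{Real}(q)$ iff some round leads from $\iota$ to an interface $\kappa$ with the following properties, where $U$ is the set of saturated profiles that have a nonzero count in $\kappa$.

1. Some round leads from $\kappa$ to an interface $\kappa'$ with $\kappa\le_U\kappa'$.
2. For every kind present in $\kappa$ and every letter $s$ promised by that kind, some round as in 1 keeps a promise $(e,s)$ of its root with $e$ of that kind.

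*Proof.* Take a complete fragment on $T_q$ and consider the trunk nodes, other than the root, that correspond to $q$. Choose an infinite subsequence on which the letter and the profile of the node's own datum are constant, and each count is either constant, or strictly increasing and at least 2. Let $\kappa$ be its first interface. A profile with count at least 2 is saturated, so $\kappa\le_U\kappa'$ for all later interfaces $\kappa'$ of the subsequence. Cutting far enough down keeps the finitely many promises needed for 2.

Conversely, let $\kappa\le_U\kappa''$. By Lemma 4, each round in 1 or 2 can be enlarged to a round that leads from $\kappa''$ to an interface that is again $\ge_U\kappa$. The new data make no promises off the trunk. Also, every kind present in $\kappa''$ is present in $\kappa$.

List the pairs in $D\times\Sigma$ so that each occurs infinitely often. Start with the round from $\iota$ to $\kappa$. At the stage for $(e,s)$, glue an enlarged round to the current port. If $(e,s)$ is a promise there, use 2 and choose the renaming so that this promise is kept.

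The limit is a fragment on $T_q$ without ports. By (1), a promise made on the trunk is, at any later stage, either already kept or still a promise at the current port. It is therefore eventually kept. □

### 3.3 A symbolic algorithm

**Theorem 8.** Given a flat system $\mathcal K$ and a sentence $\varphi$, it is decidable whether $T_{\mathcal K}$ carries a model of $\varphi$.

*Proof.* Code an interface by a finite part and a vector of natural numbers indexed by profiles. The finite part gives the letter, the profile of the node's own datum, and the set of profiles with count $\omega$. The entries of the vector at these profiles are arbitrary and ignored.

We show that the codes of $\mathrm{Real}(q)$ form an effectively generable set, by induction on the strongly connected components, starting from the last ones. The theorem then follows from Lemmas 3 and 6, since being initial is a Presburger condition.

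*One level.* Consider a fragment made of a root and $k\ge0$ children, all ports. It is specified by finite information about its nodes and their data, together with a number in $\mathbb N\cup\{\omega\}$ for each $(k+1)$-tuple of profiles. This number counts the remaining data that have these profiles. Equations (1) constrain the finite information and require some of the numbers to vanish. The counts in the interfaces are sums of these numbers and constants, and admissibility depends on such sums only up to 2. Hence the relation between the $k+1$ interfaces is Presburger-definable.

If $q$ is on no cycle, then $\mathrm{Real}(q)$ is obtained from this relation by requiring the interface of each child to be in the set $\mathrm{Real}$ of its state. So it is generable.

*Cycles.* Let $q$ be on a cycle. By flatness, children off the trunk belong to components already treated. The relation given by segments with one trunk edge is therefore generable, for every state of the cycle.

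To follow a promise $(e,s)$, attach a *status* to each trunk node: either the kind of $e$ there, or "kept". In one step, the status becomes "kept" if some child has letter $s$ and datum $e$, or if a child off the trunk makes the promise $(e,s)$. It then remains "kept". This is again a Presburger condition on the specification above, since $e$ is either the datum of a member of the family or follows a tuple of profiles whose number is nonzero. Steps with matching interfaces and statuses can be glued so that the followed data coincide.

Now fix a summary and consider only the steps that have this summary at both ends. Put in the finite component the state of $\mathcal K$, the finite part of the code, the status, and the counts of the unsaturated profiles, which are at most 1. The resulting relation on the remaining entries is monotone, by Lemma 4 and because $\omega+1=\omega$. Its closure is generable by Lemma 6.

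Along a trunk the summary changes at most $6|\Sigma|$ times, since each of its $3|\Sigma|$ entries moves in one direction within $\{0,1,2\}$. So the relation given by rounds, with statuses, is a finite union of compositions of single steps and such closures. It is generable. After a finite case distinction on $U$ and on the kinds present in $\kappa$, the condition of Lemma 7 is an existential positive combination of this relation and Presburger conditions. Hence $\mathrm{Real}(q)$ is generable. □

## 4 Satisfiability over non-flat systems and arbitrary trees

### 4.1 Infinite runs of BVASS

We reduce from the following problem. The input is a deterministic two-counter machine $M$ without halting states, and the question is whether its counters stay bounded along the run from $(q_0,0,0)$.

This problem is $\Sigma^0_1$-hard. Given an instance of the halting problem, count its steps in a third counter and replace halting by a bounded loop. Then apply Minsky's simulation of three counters by two [17], which preserves boundedness and unboundedness.

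The BVASS $\mathcal B$ has five counters: $a$ and $b$ for the counters of $M$, a reserve $r$, a scratch counter $t$, and a gain $g$. The *weight* of a valuation is
$$|x|=2\big(x(a)+x(b)+x(r)+x(t)\big)+x(g).$$

The states of $\mathcal B$ are those of $M$, a state $\mathsf{restart}$, and the states of the following gadgets. Let $q$ be a state of $M$, let $L=(c_1,\dots,c_k)$ be a nonempty list of distinct counters among $a,b,r$, and put $c_0=t$. The gadget $\mathsf{Check}(L,q)$ consists of an entry state followed by $2k$ *phase states*, linked in sequence by rules without effect. Each phase state has a self-loop that moves one unit between two counters and increments $g$. The moves of the successive phases are
$$c_1\to c_0,\ \ c_2\to c_1,\ \dots,\ c_k\to c_{k-1},\qquad c_{k-1}\to c_k,\ \dots,\ c_1\to c_2,\ \ c_0\to c_1 .$$
The last phase state has a split rule with targets $q$ and $\mathsf{restart}$, in this order.

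**Lemma 9.** Suppose that $\mathsf{Check}(L,q)$ is entered with valuation $x$ and that its split rule is applied to valuation $y$. Then $|y|\le2|x|$. If equality holds, then $x$ is zero outside $L$, and $y$ is $x$ with $g$ set to $|x|$. Conversely, if $x$ is zero outside $L$, this $y$ can be reached.

*Proof.* Let $f_i$ and $h_i$ be the numbers of moves $c_i\to c_{i-1}$ and $c_{i-1}\to c_i$, and put $f_0=0$. Looking at the source counter at the start of each phase gives
$$f_i\le x(c_i),\qquad h_i\le x(c_{i-1})-f_{i-1}+f_i .$$
Summing, $\sum_i h_i\le\sum_{i<k}x(c_i)+f_k$. Each move increases the weight by 1, so
$$|y|-|x|=\sum_{i=1}^k(f_i+h_i)\le x(t)+2\sum_{i=1}^k x(c_i)\le|x| .$$
If equality holds throughout, then $x$ is zero outside $L$ and $f_i=h_i=x(c_i)$ for all $i$. All units thus return to their counters. For the converse, iterate every loop as long as possible. □

The remaining rules of $\mathcal B$ are as follows, where a rule to a gadget goes to its entry state.

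- The state $\mathsf{restart}$ has a self-loop that subtracts 2 from $g$ and adds 1 to $r$. It also has a rule without effect to $\mathsf{Check}((r),q_0)$.
- An instruction "$q$: increment $c$, go to $q'$" gives a rule from $q$ to $\mathsf{Check}((a,b,r),q')$ that moves one unit from $r$ to $c$.
- An instruction "$q$: if $c=0$ go to $q'$, else decrement $c$ and go to $q''$" gives two rules from $q$. One has no effect and goes to $\mathsf{Check}(L,q')$, where $L$ is $(a,b,r)$ with $c$ removed. The other moves one unit from $c$ to $r$ and goes to $\mathsf{Check}((a,b,r),q'')$.

Call a configuration *outer* if its state is not a phase state. The rules just listed preserve the weight. No self-loop of $\mathcal B$ can be repeated forever, and every other simple cycle of rules contains a split. So every branch of an infinite run contains infinitely many splits.

**Theorem 10.** The initial credit problem for BVASS is $\Sigma^0_1$-complete, already in dimension 5.

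*Proof.* The upper bound is Proposition 2. We show that some $(\mathsf{restart},x)$ is live iff $M$ is bounded.

Suppose that $a+b\le N$ throughout the run of $M$. Represent each configuration $(q,a,b)$ of this run by state $q$, the same values of $a$ and $b$, and $r=N-a-b$, $t=g=0$. Consider also the configuration with state $\mathsf{restart}$, $g=2N$, and all other counters zero.

From a representation, simulate the next instruction and go through the check with full gain. Then split into the next representation and the restart configuration. From the restart configuration, convert $g$ into $r$ and proceed in the same way, obtaining the representation of $(q_0,0,0)$ and the restart configuration. All these configurations are therefore live.

Conversely, suppose that some outer configuration is live. Let $\beta$ be the least weight of a live outer configuration, and take an infinite run whose root is outer and has weight $\beta$. The run enters a check with a valuation $x$ of weight $\beta$, and then splits some $y$ as $y'+y''$. Both children are live and outer. By minimality and Lemma 9,
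$$2\beta\le|y'|+|y''|=|y|\le2\beta .$$
So both children have weight $\beta$, and equality holds in Lemma 9. By induction, the same is true at every check of the run. In particular, whenever $\mathsf{Check}(L,q)$ is entered, all counters outside $L$ are zero. This includes $g$.

Consider any split, with $x$, $y$ and $y'$ as above. Its first child has a state of $M$, and enters its next check by a rule that leaves $g$ unchanged. Hence $y'(g)=0$. Since $y'\le y$ and $y$ agrees with $x$ outside $g$, we get $y'\le x$. The two have the same weight, so $y'=x$. Thus a check passes its entry valuation unchanged to its first child.

Now start at the second child of any split. It goes through $\mathsf{Check}((r),q_0)$, whose first child therefore has state $q_0$ and $a=b=0$. Follow first children from there. Increments and decrements are simulated exactly, and the zero branch of an instruction is taken only when the tested counter is zero. We obtain the run of $M$, and $2(a+b)\le\beta$ holds all along it. □

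**Corollary 11.** It is undecidable whether a BVASS has an infinite run, from a given state and the zero valuation, in which every branch visits accepting states infinitely often.

*Proof.* Make all states of $\mathcal B$ accepting. Add a non-accepting initial state that can increment any counter or move to $\mathsf{restart}$. □

### 4.2 The $\Sigma^0_1$ lower bound

**Proposition 12.** From $M$ one can compute a sentence $\varphi_M$ of $\mathrm{FO}^2(\sim,<,+1)$ without sibling predicates, such that:

1. if $\varphi_M$ has a model, then $M$ is bounded;
2. if $M$ is bounded, then every tree with uncountably many branches carries a model of $\varphi_M$.

*Proof.* Decompose each unary rule of $\mathcal B$ into unit decrements followed by unit increments, using fresh states. This preserves liveness in the original states. Note that the two targets of a split rule are always distinct.

The letters are the rules, a letter $\mathsf{wait}_q$ for each state $q$, a letter $\mathsf{credit}_c$ for each counter $c$, and a letter $\bot$. A node *has state $q$* if its letter is $\mathsf{wait}_q$ or a rule with source $q$. Let $\mathrm{Inc}_c$ hold at $\mathsf{credit}_c$ and at rules that increment $c$. Let $\mathrm{Dec}_c$ hold at rules that decrement $c$, and let $\mathrm{Dec}$ be the disjunction of the $\mathrm{Dec}_c$. We write $y<x$ for "$y$ is a proper ancestor of $x$". The sentence $\varphi_M$ is the conjunction of the following conditions.

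- (i) Some node has state $\mathsf{restart}$.
- (ii) A node labelled by a rule has, for each target $q'$ of that rule, a child with state $q'$.
- (iii) All children of a $\bot$-node are $\bot$-nodes. Each child of a $\mathsf{wait}_q$-node is a $\bot$-node or has state $q$. Each $\mathsf{wait}_q$-node has a descendant labelled by a rule.
- (iv) For each $c$: $\ \forall x\,\big(\mathrm{Dec}_c(x)\Rightarrow\exists y\,(y<x\wedge y\sim x\wedge\mathrm{Inc}_c(y))\big)$.
- (v) $\forall x\forall y\,\big(\mathrm{Dec}(x)\wedge\mathrm{Dec}(y)\wedge x\sim y\Rightarrow x=y\big)$.

*Proof of 1.* Take a model. By (iii), from any node with state $q$ we can reach a node labelled by a rule with source $q$, going down through $\mathsf{wait}_q$-nodes only. Using (i) and (ii), select a tree of rule nodes that starts in $\mathsf{restart}$. Each selected node has one selected successor per target, and is separated from it only by waiting nodes. The two successors of a split lie in the subtrees of different children.

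For each decrement, choose an ancestor as in (iv) and call it its supplier. By (v), distinct decrements have distinct suppliers. For a selected node $v$, let $x_v(c)$ be the number of selected $\mathrm{Dec}_c$-nodes in the subtree of $v$ whose supplier is a proper ancestor of $v$. This number is at most the depth of $v$.

If $v$ has a unary rule with effect $u$ and successor $w$, then $x_w\le x_v+u$. Indeed, waiting nodes supply nothing, an increment supplies at most one decrement, and a decrement at $v$ is counted in $x_v$ but not in $x_w$. If $v$ has a split rule with successors $w'$ and $w''$, then $x_{w'}+x_{w''}\le x_v$. By Lemma 1, the first selected node gives a live configuration with state $\mathsf{restart}$. So $M$ is bounded, by the proof of Theorem 10.

*Proof of 2.* Call a node *rich* if uncountably many branches pass through it. Every rich node has a rich child. Its subtree also contains a node with two rich children. Otherwise the rich nodes of that subtree would form a single path, and every other branch would pass through one of countably many nodes that are not rich.

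Take an infinite run from some $(\mathsf{restart},x)$. Along a path of rich nodes from the root, write $x(c)$ letters $\mathsf{credit}_c$ for each $c$. Below them, copy the run onto rich nodes. Before each split, use waiting letters to descend to a node with two rich children. Label all other nodes by $\bot$.

Give each $\mathrm{Inc}_c$-node a fresh datum, and regard it as the name of the unit created there. At a split, divide the names as the run divides the units. Give each decrement the name of a unit that it removes, and give the other nodes arbitrary data. No name is removed twice, so (i)–(v) hold. □

### 4.3 The $\Sigma^0_1$ upper bound

We return to an arbitrary sentence $\varphi$, localized as in Section 2.3. A model may need infinitely many data shared between two subtrees, and may accumulate unboundedly many pending promises along a branch. We show that finitely many finite fragments nevertheless suffice to describe one.

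A fragment *serves* a datum $e$ at a node $u$ if it keeps all promises $(e,s)$ made at $u$. We write $\iota(F)$ for the interface of the root of $F$.

A *certificate* is a finite set $\mathcal C$ of pairs $(F,U)$, where $F$ is a finite fragment and $U$ is a set of profiles. Some fragment of $\mathcal C$ must have an initial root, and every pair must satisfy the following conditions.

- (C1) All profiles in $U$ are saturated in $\iota(F)$, and $U$ contains every such profile with empty $B$-component.
- (C2) Each port $w$ of $F$ is assigned a pair $(F_w,U_w)\in\mathcal C$ with $\iota(F_w)\le_{U_w}\iota(w)$.
- (C3) For each kind present at the root, $F$ serves at the root some datum of that kind.
- (C4) For each $p\in U$ with $p^B\ne\emptyset$, there are a node $u$ and a port $w$ in the subtree of $u$ such that $p\in U_w$ and $F$ serves at $u$ some datum of kind $p$.

Up to renaming, a finite fragment is a finite object. It is given by its labelled tree, the equalities between the data of its nodes, and the profiles of these data. For each map from nodes to profiles, one also gives the number in $\mathbb N\cup\{\omega\}$ of other data that follow this map. Being a certificate is therefore decidable.

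Condition (C4) provides a route for surplus data, and a place where any one of them can be served.

**Lemma 13.** If there is a certificate, then $\varphi$ has a model.

*Proof.* Call an interface $\iota$ *covered* if $\iota(F)\le_U\iota$ for some $(F,U)\in\mathcal C$. We first prove the following claim. For every covered $\iota$ and every kind present in it, there is a finite fragment with root interface $\iota$ and covered ports that serves at its root a datum of this kind.

Take $(F,U)$ with $\iota(F)\le_U\iota$, and add the missing data by Lemma 4. For a profile $p\in U$ with $p^B\ne\emptyset$, use the port given by (C4), at which $p$ is saturated. At any port $w$, the counts that increase are those of profiles routed to $w$, and those of saturated profiles with empty $B$-component. All of these belong to $U_w$, by (C4) and (C1). So the ports remain covered.

If the requested kind is present in $\iota(F)$, the claim follows from (C3). If it promises nothing, the claim is trivial. Otherwise it is a profile $p\in U$ with $p^B\neq\emptyset$, and a new datum $e'$ with this profile has been routed through the node $u$ of (C4). Let $e$ be a datum of kind $p$ served at $u$. Exchange $e$ and $e'$ throughout the subtree of $u$. Both have kind $p$ at $u$, so nothing changes at $u$ itself. The result is a fragment with the same interfaces, and it serves $e'$ at the root. This proves the claim.

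List the data as $e_1,e_2,\dots$, each occurring infinitely often. Start from a fragment of $\mathcal C$ with an initial root. At stage $i$, glue to every current port a fragment given by the claim, renamed so that it serves $e_i$ at that port. The limit is a fragment without ports.

Consider a promise $(e,s)$ at a node $v$, and a later stage $i$ with $e_i=e$. By (1), at the start of that stage the promise is either already kept or is a promise at some port in the subtree of $v$. In the second case it is kept during the stage. The limit is thus complete, and Lemma 3 applies. □

**Lemma 14.** If $\varphi$ has a model, then there is a certificate.

*Proof.* Take a complete fragment with an initial root. For a node $v$, let $U(v)$ consist of the profiles $p$ saturated at $v$ such that

- either $p^B=\emptyset$,
- or some branch through $v$ has infinitely many nodes $u$ at which $p$ is saturated and $n_u(p)\ge1$.

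Let $F(v)$ be the subtree of $v$ cut at some depth $h\ge1$, with the nodes at that depth as ports. The pair $(F(v),U(v))$ satisfies (C1), and it satisfies (C3) when $h$ is large.

For large $h$ it also satisfies (C4), with $U_w=U(w)$. Indeed, given $p\in U(v)$ with $p^B\ne\emptyset$, choose a branch and a node $u$ below $v$ as in the definition. Take $h$ large enough that some datum of kind $p$ is served at $u$, and let $w$ be the port on this branch. The profile $p$ is saturated at $v$ and at some node below $w$. Summaries vary monotonically, so $p$ is saturated at $w$, and $p\in U(w)$. Fix such a depth $h$ for each $v$.

Say that $w$ *repeats* a proper ancestor $v$ if $U(v)=U(w)$ and $\iota(v)\le_{U(v)}\iota(w)$. We claim that every infinite set of nodes on a branch contains a node that repeats another.

Along the branch, the summary is eventually constant. For all sufficiently late nodes $v$, we have $n_v(p)\le1$ whenever $p\notin U(v)$. This is clear if $p$ is eventually unsaturated. If $p$ is eventually saturated, then either it eventually belongs to $U(v)$ or its count is eventually zero. So there are only finitely many possibilities for the letter, the profile of the node's own datum, the set $U(v)$, and the counts outside $U(v)$. Dickson's lemma for $\mathbb N\cup\{\omega\}$, applied to the remaining counts, proves the claim.

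Now select the root. Whenever $v$ is selected, select each port of $F(v)$ that does not repeat a selected proper ancestor. By the claim and König's lemma, only finitely many nodes are selected. Their pairs $(F(v),U(v))$ form a certificate. A selected port is assigned its own pair, and any other port is assigned the pair of an ancestor that it repeats. In both cases $U_w=U(w)$, as required for (C4). □

**Theorem 15.** The problem $\omega$-SAT is $\Sigma^0_1$-complete. Moreover, $\mathrm{SAT}(T)$ is $\Sigma^0_1$-hard for every tree $T$ with uncountably many branches. Both lower bounds hold without sibling predicates.

*Proof.* The lower bounds follow from Proposition 12. By Lemmas 13 and 14, the sentences that have a finite or infinite model form a $\Sigma^0_1$ set. To require an infinite model, add a mark to the letters and say that some node is marked and that every marked node has a marked child. By König's lemma, every infinite tree admits such a marking. □

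**Theorem 16.** Let $\mathcal K$ be a transition system. If $\mathcal K$ is flat, then $\mathrm{SAT}(T_{\mathcal K})$ is decidable. Otherwise it is $\Sigma^0_1$-complete.

*Proof.* The first case is Theorem 8. In the second case, $T_{\mathcal K}$ has uncountably many branches, so hardness follows from Theorem 15. For membership, conjoin the input with the shape sentence of $\mathcal K$ and apply Lemmas 13 and 14. □

## 5 Conclusion

We have shown that the decidability of two-variable logic over infinite data words does not extend to infinite data trees. Among computation trees of finite systems, it extends exactly to those of flat systems. The obstruction is already present in plain BVASS, where infinite runs can enforce exact zero tests. The degree of undecidability is nevertheless low: satisfiability is $\Sigma^0_1$-complete, whereas the infinitary model-checking problem for the same logic over one-counter automata is $\Sigma^1_1$-complete [8]. In particular, the two-variable sentences valid over infinite data trees are not recursively enumerable.

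Our lower bound uses both the child and the descendant relation, and we have not determined what happens over infinite trees when either is removed. We also do not know the least dimension in which the initial credit problem for BVASS is undecidable.
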